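\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\tnu}{\widetilde\nu}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\sw}{\mathsf w}

\title{Sharp mixing rates for the periodic Lorentz gas flow with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
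We find the exact error in strong mixing for the $\Z^d$-periodic Lorentz gas flow, $d=1,2$, for compactly supported H\"older observables and every configuration of corridors. The leading term has a complete expansion on a logarithmic scale. It is followed by an explicit term of relative size $(t\log t)^{-1/2}$, which sees the observables on the null set of trajectories that never collide. We also prove a mixing local limit theorem that is uniform over all cells, and we find the sharp decay at infinity under which mixing persists in the plane. The proofs rest on a bound for two long flights in one trajectory and on a logarithmic bound for twisted resolvents.
\end{abstract}

\section{Introduction and main result}

The periodic Lorentz gas \cite{Lorentz} consists of a point particle that moves at unit speed and bounces elastically off a $\Z^d$-periodic array of obstacles. The array lies in the plane if $d=2$ and in the tube $\R\times(\R/\Z)$ if $d=1$. It is nonempty and locally finite. The obstacles are bounded convex open sets with disjoint closures, and their boundaries are $C^3$ with nonzero curvature. Let $\Omega_d$ be the complement of the obstacles and $\Omega=\Omega_d/\Z^d$. The flow $\Phi_t$ acts on pairs $(q,\omega)\in\Omega_d\times\mathbb S^1$ and preserves the infinite measure $d\tnu=dq\,d\omega/(2\pi|\Omega|)$. We study
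\[
\cC_t(f,g)=\int f\cdot g\circ\Phi_t\,d\tnu .
\]

A \emph{corridor} is a maximal open strip that meets no obstacle, the tube being unfolded to the plane if $d=1$. The corridor directions form a finite symmetric set $\cV\subset\mathbb S^1$, and the horizon is infinite when $\cV\neq\emptyset$. Let $\mathfrak d_v(q)$ be the width of the corridor of direction $v$ that contains $q$, or $0$ if there is none. Set
\[
B_v(f)=\frac1{2\pi|\Omega|}\int_{\Omega_d}\mathfrak d_v(q)f(q,v)\,dq,\qquad
c_v=\frac1{2\pi|\Omega|}\int_{\Omega}\mathfrak d_v(q)\,dq .
\]
We write $y'$ for the projection of a vector or a position $y$ on $\R^d$, and $\theta\cdot y$ for $\theta\cdot y'$. Put
\[
\Sigma=\sum_{v\in\cV}c_v\,v'\otimes v',\qquad d_0=\operatorname{rank}\Sigma .
\]
The matrix $\Sigma$ is the covariance in the central limit theorem with scaling $\sqrt{t\log t}$, predicted in \cite{Bleher} and proved in \cite{SV07}; see also \cite{CD}.

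For the collision map, mixing follows from the local limit theorems of Sz\'asz and Varj\'u \cite{SV04,SV07}. Expansions of all orders hold in finite horizon \cite{Pene}. In infinite horizon, P\`ene and Terhesiu \cite{PT21} obtained the relative error $O(1/\log n)$ with the scaling $\sqrt{n\log(n\log n)}$.

For the flow with finite horizon, mixing is due to Dolgopyat and N\'andori \cite{DN}. Complete expansions were proved in \cite{DNP} when one observable is smooth along the flow. In infinite horizon, P\`ene and Terhesiu \cite[Theorem 1.1]{PT} proved that if $d_0=d$, then
\begin{equation}\label{eq:PT}
(2\pi t\log t)^{d/2}\sqrt{\det\Sigma}\;\cC_t(f,g)\to\tnu(f)\tnu(g)
\end{equation}
for continuous compactly supported $f,g$. (We normalise by the limiting Gaussian density at $0$, as in their proof.) To our knowledge, no rate in \eqref{eq:PT} was known, and the case $d_0<d$ with infinite horizon was open.

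We make no assumption on the corridors. Let $C_c^\gamma$ be the space of real, compactly supported, $\gamma$-H\"older functions on $\Omega_d\times\mathbb S^1$. No matching condition at collisions is imposed. Let $\cC_t^{\free}(f,g)$ be the part of $\cC_t(f,g)$ that comes from trajectories with no collision in $(0,t]$. This is an integral over straight segments. For $f,g\in C_c^\gamma$ it vanishes for large $t$, unless $d=1$ and some corridor is vertical, in which case it is $O(1/t)$.

Proposition~\ref{prop:eig} below provides a symmetric matrix $\Gamma$, positive definite on $\ker\Sigma$. With $\theta_0>0$ small and fixed, define
\begin{gather*}
\psi(\theta)=\sum_{v\in\cV}c_v(\theta\cdot v)^2\log\frac1{|\theta\cdot v|}+\frac12\langle\Gamma\theta,\theta\rangle,\\
P(t)=\int_{|\theta|\le\theta_0}e^{-t\psi(\theta)}\frac{d\theta}{(2\pi)^d},\qquad
P_v(t)=\frac\pi2\int_{|\theta|\le\theta_0}|\theta\cdot v|\,e^{-t\psi(\theta)}\frac{d\theta}{(2\pi)^d}.
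\end{gather*}
We write $O^*(a)$ for $O(a(\log t)^C)$ with some constant $C$.

\begin{thm}\label{thm:main}
There is a real function $p(t)$, depending only on the table, with the following properties. For every $\gamma\in(0,\frac12)$ we have $p(t)=P(t)+O^*(t^{-(d+\gamma)/2})$, and for all $f,g\in C_c^\gamma$,
\begin{align*}
\cC_t(f,g)={}&\cC_t^{\free}(f,g)+p(t)\,\tnu(f)\tnu(g)\\
&-\sum_{v\in\cV}P_v(t)\big(B_v(f)\tnu(g)+\tnu(f)B_v(g)\big)+O^*\big(t^{-(d+1+\gamma)/2}\big).
\end{align*}
\end{thm}

Let $L=\log t+\log\log t+o(1)$ be the large root of $L=\log(tL)$. Let $\Delta>0$ be the determinant of $\Sigma$ on its range times the determinant of $\Gamma$ on $\ker\Sigma$. The inverse $\Sigma^{-1}$ is taken on the range of $\Sigma$.

\begin{cor}\label{cor:exp}
Let $f,g$ be compactly supported and H\"older.
\begin{itemize}
\item[(a)] There are constants $\alpha_j$, depending only on the table, such that for every $n$,
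\[
\cC_t(f,g)=\frac{\tnu(f)\tnu(g)\big(1+\alpha_1L^{-1}+\dots+\alpha_nL^{-n}\big)+O(L^{-n-1})}{(2\pi t)^{d/2}L^{d_0/2}\sqrt\Delta}.
\]
\item[(b)] If $\tnu(f)=0$, then
\[
\cC_t(f,g)-\cC^{\free}_t(f,g)=-\frac{P(t)}{\sqrt{t\log t}}\Big(\tnu(g)\sum_{v\in\cV}\sqrt{\tfrac\pi2\langle\Sigma^{-1}v',v'\rangle}\,B_v(f)+o(1)\Big).
\]
\end{itemize}
\end{cor}

By (a), the relative error in \eqref{eq:PT} is $-\frac d2\frac{\log\log t}{\log t}+O(1/\log t)$. In a plane with parallel corridors the rate of mixing is $1/(t\sqrt{\log t})$.

By (b), the relative error $(t\log t)^{-1/2}$ is optimal whenever $d_0\ge1$, whatever function replaces $p(t)$. For $d_0=d$, the correlation in (b) has exact order $(t\log t)^{-(d+1)/2}$ unless its coefficient vanishes. No term of this order occurs for the observables of the collision map treated in \cite{PT21}.

The theorem has two limitations. First, $p(t)$ is explicit only up to a relative error $t^{-1/4+\varepsilon}$. To the full accuracy of the theorem, it is the autocorrelation of any one smooth observable of integral $1$ that vanishes near the corridor directions. Second, when both integrals vanish we obtain only an upper bound.

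The proof has three ingredients.
\begin{enumerate}
\item A bound on the probability of two long flights (Lemma~\ref{lem:two}). It uses standard families as in \cite{CD} and plays the role of the double-flight estimates of \cite{SV07}. It gives the expansion of a leading eigenvalue with a power saving.
\item A logarithmic bound for twisted resolvents (Proposition~\ref{prop:res}). The use of the temporal distance for such bounds is due to Dolgopyat \cite{Dol}; see \cite{Ch07,Mel,BBM} for billiards. We exploit the fact that the temporal distance has an absolutely continuous law. This lets us dispense with smoothness along the flow.
\item A truncation of the roof function, an idea used by Melbourne \cite{Mel}, followed by a bootstrap that controls the discarded trajectories. This replaces the tightness theorem of \cite{PT}.
\end{enumerate}
The scale $L$ and ballistic contributions along corridors were predicted from a L\'evy walk model in \cite{Z}.

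Section~\ref{sec:mllt} recalls the background and states the uniform mixing local limit theorem (MLLT), with its application to observables of unbounded support. Section~\ref{sec:key} states the key estimates, and Section~\ref{sec:proof} derives both theorems from them. These estimates are proved in Sections~\ref{sec:flights}--\ref{sec:res}. Corollary~\ref{cor:exp} is proved in Appendix~\ref{sec:app}.

\paragraph{Notation}
We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ when also $b\ll a$. Constants may depend on the table and on $f,g,\gamma$, but never on $t$, on a cell $\ell$, or on a frequency. Throughout, $\gamma\in(0,\frac12)$ is fixed and $t$ is large.

\section{MLLT for the flow and mixing for observables with unbounded support}\label{sec:mllt}

\subsection{Notation and previous results}

\subsubsection*{Sinai billiard}
Let $\nu$ be the probability induced by $\tnu$ on $\cM=\Omega\times\mathbb S^1$. Let $(M,T,\mu)$ be the collision map of the quotient billiard. In the usual coordinates, $d\mu$ is proportional to $\cos\varphi\,dr\,d\varphi$. Let $V:M\to\R^2$ be the flight vector and $\tau=|V|$. On $\cM$, let $\tau^+$ be the time to the next collision and $\tau^-$ the time since the last one. Let $N_t$ be the number of collisions in $(0,t]$, and $S_t\in\R^d$ the displacement. We use the following facts from \cite{CM}.
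\begin{itemize}
\item[(B1)] For large $N$, a flight longer than $N$ has direction within $O(1/N)$ of some $v\in\cV$, and $\cos\varphi\ll N^{-1/2}$ at both its ends. Moreover $\mu(\tau>N)\ll N^{-2}$ (\cite[\S4.10]{CM}).
\item[(B2)] The singularities of $T$ cut an unstable curve into pieces. On each piece $\tau$ varies by $O(1)$, and $O(n)$ pieces meet $\{\tau\le n\}$. The map $T$ expands unstable curves by a factor $\gg\tau/\cos(\varphi\circ T)$ (\cite[\S\S4.4, 4.10]{CM}).
\item[(B3)] (Growth lemma; \cite[\S\S5.9, 5.10, 7.4]{CM}, \cite{CD}.) The homogeneity strips are $\{(n+1)^{-2}<\frac\pi2-|\varphi|<n^{-2}\}$ for large $n$. A standard family is a finite measure $\mathcal G=\int\mathcal G_W\,d\lambda(W)$, where $W$ is a homogeneous unstable curve of bounded curvature and $\mathcal G_W$ is a probability on $W$ with regular density. Such densities are $\asymp1/|W|$. Put $\mathcal Z(\mathcal G)=\int|W|^{-1}d\lambda$. Then $T^j_*\mathcal G$ is a standard family, and $\mathcal Z(T_*^j\mathcal G)\ll\mathcal Z(\mathcal G)$ uniformly in $j\ge0$.
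\item[(B4)] The billiard flow on every finite cover of $\Omega$ is ergodic \cite{Sinai}.
\item[(B5)] $T^*(\sin\varphi\,dr)-\sin\varphi\,dr=\pm d\tau$, with a sign fixed by the orientation.
\end{itemize}

\subsubsection*{Symbolic model}
We use Young's construction \cite{Young}, extended to infinite horizon by Chernov \cite{Ch99}, in its symbolic form. It gives a countable alphabet $\mathcal A$, a probability $\bP$ on $X=\mathcal A^{\Z}$ invariant under the shift $\sigma$, a return time $R=R(x_0)\ge1$ and a map $\pi:X\to M$. Write $x^-=(x_j)_{j<0}$, $x^+=(x_j)_{j\ge0}$ and $[a]=\{x_0=a\}$. Each $[a]$ has positive probability, and the following hold.
\begin{itemize}
\item[(Y1)] $\pi\sigma x=T^{R}\pi x$, the tail of $R$ is exponential, and $\E\sum_{j<R}u\circ T^j\pi=\E[R]\,\mu(u)$ for $u\in L^1(\mu)$. In particular $\pi_*\bP\le\E[R]\mu$.
\item[(Y2)] There are local unstable manifolds $W^u(x^-)$ and local stable manifolds $W^s(x^+)$ in a small rectangle. Two curves of the same family are disjoint or equal. The curves $W^u(x^-)$ and $W^s(x^+)$ cross exactly once, at $\pi x$.
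\item[(Y3)] The function $J(x^+)=\bP(x_0\mid x_1,x_2,\dots)$ satisfies $|\log J(x^+)-\log J(y^+)|\ll\beta^n$ if the first $n\ge1$ symbols agree. Here $\beta<1$.
\end{itemize}
Put $\dist(x,y)=\beta^{\min\{|j|:x_j\ne y_j\}}$, and likewise for futures. Let $\bP^\pm$ be the laws of $x^\pm$. Multiplying (Y3) along the past gives
\begin{equation}\label{eq:Q}
d\bP=\varrho\,d\bP^-d\bP^+,\qquad \varrho\asymp1,\qquad\varrho\text{ uniformly Lipschitz in }x^+ .
\end{equation}
We call this \emph{quasi-independence}.

Lift the rectangle to a fixed obstacle, and let $z_u(x)$, $u\in\R$, be the trajectory of the lift of $\pi x$. Its position is $q_u(x)$. Set $V_j=V\circ T^j\pi$, $\tau_j=|V_j|$, $h=\sum_{j<R}\tau_j$ and $\bar h=\E h=\E[R]\mu(\tau)$. We call $(z_u)_{0\le u<h}$ an \emph{excursion}. We have $z_{h(x)}(x)=z_0(\sigma x)+K(x)$ with $K(x)\in\Z^d$.

Trajectories on one stable manifold hit the same obstacles and converge exponentially in the future. The same holds in the past for unstable manifolds. Compare $x$ and $y$ through $(x^-,y^+)$. We find that $K$ depends only on $x_0$ and that, after increasing $\beta$,
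\begin{equation}\label{eq:reg}
\sum_{j=0}^{R}\dist(T^j\pi x,T^j\pi y)\ll\dist(x,y)^{1/\gamma}\qquad\text{if }x_0=y_0 .
\end{equation}
We also get
\begin{equation}\label{eq:shadow}
|q'_u(x)-q'_u(y)|\ll1\quad\text{if }u\ge0,\ x^+=y^+,\quad\text{or if }u\le0,\ x^-=y^- .
\end{equation}
Put $|a|=1+\sup_{[a]}h$, so that $|x_0|\asymp h$. If $h>N$, then either $R>C\log N$ or some $\tau_j$, $j<R$, exceeds $N/(C\log N)$. So (Y1) and (B1) give
\begin{equation}\label{eq:tail}
\bP(|x_0|>N)\ll N^{-2}\log^2N,\qquad \E\big[|x_0|\min(1,|x_0|/N)\big]\ll N^{-1}\log^3N\qquad(N\ge2).
\end{equation}
Fix a past $o^-$ and let $\chi(x)=\sum_{j\ge0}\big(h(\sigma^jx)-h(\sigma^j(o^-,x^+))\big)$. By \eqref{eq:reg}, $\chi$ is bounded and Lipschitz. The function $\hat h=h-\chi+\chi\circ\sigma$ depends only on $x^+$ and is uniformly Lipschitz on the sets $[a]$.

The vectors $K(a)$ need not generate $\Z^d$. The next lemma takes care of this.

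\begin{lemma}\label{lem:lattice}
The group $\Lambda$ generated by the $K(a)$ has finite index $I$ in $\Z^d$. The map $(x,u,m)\mapsto z_u(x)+m$, where $0\le u<h(x)$ and $m\in\Lambda$, sends $(I/\bar h)\,\bP\otimes du\otimes(\text{counting measure})$ to $\tnu$.
\end{lemma}
\begin{proof}
Let $\Lambda'\supset\Lambda$ have finite index $I'$. The probability $\bP\otimes du/\bar h$ projects to a flow-invariant probability over $\Omega_d/\Lambda'$. This is absolutely continuous by (Y1), so it is the normalised Liouville measure by (B4). It gives mass at least $\min\tau/\bar h$ to the image of a fixed compact set, whose normalised Liouville measure is $O(1/I')$. Thus $I'$ is bounded, which forces $\Lambda$ to have finite index. Now take $\Lambda'=\Lambda$.
\end{proof}

We set $\Lambda^*=\{\theta\in\R^d:\theta\cdot\Lambda\subset2\pi\Z\}$.

\subsection{MLLT for the infinite horizon flow}

For $\ell\in\Z^d$ let $g_\ell(q,\omega)=g(q-\ell,\omega)$.

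\begin{thm}\label{thm:mllt}
There is a real function $p(t,\ell)$, depending only on the table, with $p(t,0)=p(t)$, such that for $f,g\in C^\gamma_c$ and uniformly in $\ell\in\Z^d$,
\begin{align*}
\cC_t(f,g_\ell)&=\cC_t^{\free}(f,g_\ell)+p(t,\ell)\,\tnu(f)\tnu(g)+O^*(t^{-(d+1)/2}),\\
p(t,\ell)&=\int_{|\theta|\le\theta_0}e^{-i\theta\cdot\ell-t\psi(\theta)}\frac{d\theta}{(2\pi)^d}+O^*(t^{-(d+\gamma)/2}).
\end{align*}
\end{thm}

In the plane, the free term can have order $1/t$ when $\ell$ is near $tv$, $v\in\cV$. It then exceeds $P(t)$. This affects mixing as follows. Let $\mathcal R$ be the space of almost everywhere continuous functions with
\[
\|f\|_{\mathcal R}=\sum_{\ell\in\Z^d}\ \sup_{q'\in\ell+[0,1)^d}|f|<\infty .
\]

\begin{cor}\label{cor:unb}
Let $f,g\in\mathcal R$. Then $\cC_t(f,g)/P(t)\to\tnu(f)\tnu(g)$ if $d=1$. The same holds if $d=2$ and $|f|+|g|=o((\log|q|)^{-d_0/2})$ as $|q|\to\infty$. For every planar table with infinite horizon, this statement becomes false if $o$ is replaced by $O$.
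\end{cor}
\begin{proof}
The form $\cC^{\rm c}_t=\cC_t-\cC_t^{\free}$ is bilinear and positive. By Corollary~\ref{cor:exp}(a) and its proof, $P(t)\asymp t^{-d/2}(\log t)^{-d_0/2}$. Apply Theorem~\ref{thm:mllt} to smooth functions that dominate the indicator of a cell. This gives $|\cC_t^{\rm c}(f,g)|\ll P(t)\|f\|_{\mathcal R}\|g\|_{\mathcal R}$.

The limit $\cC^{\rm c}_t(f,g)/P(t)\to\tnu(f)\tnu(g)$ holds on $C_c^\gamma$. Approximation from above and below extends it to compactly supported members of $\mathcal R$. The preceding bound extends it to all of $\mathcal R$.

By (B1), $\int_{\{\tau^\pm>t\}}|f|\,d\tnu\ll\|f\|_{\mathcal R}/t$. Hence $\cC_t^{\free}=O(1/t)$, which suffices for $d=1$. For $d=2$, a segment of length $t$ has an endpoint with $|q|\ge t/2$. Therefore
\[
|\cC_t^{\free}(f,g)|\ll t^{-1}\sup_{|q|\ge t/2}(|f|+|g|)=o(P(t)).
\]

For the last claim, take a smooth compactly supported $f\ge0$ equal to $1$ over a large ball. Take $\xi\in\Z^2\setminus\{0\}$ parallel to a corridor, and put $\ell_n=\lceil e^{n^4}\rceil\xi$. Then $g=\sum_n(\log|\ell_n|)^{-d_0/2}f_{\ell_n}$ lies in $\mathcal R$. At $t=|\ell_n|$, consider the points in a fixed ball inside the corridor whose direction is within $c/t$ of $\xi/|\xi|$, with $c$ small. They show that $\cC^{\free}_t(f,g)\gg t^{-1}(\log t)^{-d_0/2}\asymp P(t)$.
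\end{proof}

\section{Statements of the key estimates}\label{sec:key}

\subsection{Long flights}
Let $\cM_v$ be the set of states whose velocity is within a small fixed distance of $v\in\cV$. We use this notation in $M$, in $\cM$ and upstairs. By (B1), flights outside these disjoint sets are bounded. On $\cM_v$ we have $V=\tau v+O(1)$ and $\tau^\pm\omega=\tau^\pm v+O(1)$.

\begin{lemma}\label{lem:free}
For $f\in C_c^\gamma$ and $N\ge1$,
\[
\int_{\cM_v\cap\{\tau^\pm>N\}}f\,d\tnu=\frac{B_v(f)}N+O(N^{-1-\gamma}),\qquad
\nu(\cM_v\cap\{\tau^+>N\})=\frac{c_v}N+O(N^{-1-\gamma}).
\]
\end{lemma}

\begin{lemma}\label{lem:two}
Uniformly in $j\ne0$ and $2\le m\le N$,
\[
\mu(\tau>N,\ \tau\circ T^j>m)\ll N^{-5/4}m^{-3/2}\log m .
\]
\end{lemma}

\begin{lemma}\label{lem:cons}
Let $C>0$ be arbitrary and $k=\lceil\log^2t\rceil$.
\begin{itemize}
\item[(a)] $\E\Big[R^C\Big(\sum_{j<R}\tau_j^{1+\gamma}+\sum_{i,j<R,\ i\ne j}\tau_i^{1+\gamma}\tau_j\Big)\Big]<\infty$.
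\item[(b)] $\nu(1\le N_t\le k)=O^*(t^{-3/2})$.
\item[(c)] If $d=2$, then $\nu(N_t\le k,\ |S_t|\le C)=O^*(t^{-7/4})$.
\end{itemize}
\end{lemma}

\subsection{Twisted transfer operators}
Let $\cB$ be the space of bounded Lipschitz functions of $x^+$, with Lipschitz seminorm $|\cdot|_\beta$. The transfer operator $\cL u=\E[u\circ\sigma^{-1}\mid x^+]$ has a spectral gap on $\cB$ \cite{AD}. For a function $u$ on $X$, let $\|u\|_a$ be its supremum norm plus its Lipschitz constant on $[a]$. By \eqref{eq:Q},
\begin{equation}\label{eq:op}
\big\|\E[u\circ\sigma^{-1}\mid x^+]\big\|_{\cB}\ll[u]:=\sum_a\bP[a]\,\|u\|_a .
\end{equation}
Define $\cL_{ib,\theta}u=\cL(e^{-ib\hat h+i\theta\cdot K}u)$ for $b\in\R$. These operators depend continuously on $(b,\theta)$. They satisfy the usual Lasota--Yorke inequality
\begin{equation}\label{eq:LY}
|\cL_{ib,\theta}^nu|_\beta\le C_0(1+|b|)\|u\|_\infty+\beta^n|u|_\beta .
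\end{equation}
Put $\|u\|_{(b)}=\max\big(\|u\|_\infty,\ |u|_\beta/(2C_0(1+|b|))\big)$.

By \eqref{eq:op}, $\cL_{0,\theta}=\cL+i\theta\cdot\cL(K\,\cdot)+O(|\theta|^{1+\gamma})$. So for small $\theta$ the operator $\cL_{0,\theta}$ has a simple leading eigenvalue $\lambda(\theta)$. Its projector satisfies
\begin{equation}\label{eq:Pi}
\Pi_\theta=\Pi_0+i\theta\cdot\Pi'+O(|\theta|^{1+\gamma}),\qquad\Pi_0u=\E u,
\end{equation}
where the components of $\Pi'$ preserve real functions.

\begin{prop}\label{prop:eig}
There is a symmetric matrix $\Gamma$, positive definite on $\ker\Sigma$ and independent of $\gamma$, such that $1-\lambda(\theta)=\bar h\psi(\theta)+O(|\theta|^{2+\gamma})$. For small $\theta$,
\begin{equation}\label{eq:psilow}
\psi(\theta)\gg|\theta|^2+\langle\Sigma\theta,\theta\rangle\log(1/|\theta|).
\end{equation}
\end{prop}

\begin{prop}\label{prop:res}
Outside any fixed neighbourhood of $0$ in $\R\times\R^d/\Lambda^*$, the operator $\Id-\cL_{ib,\theta}$ is invertible and $\|(\Id-\cL_{ib,\theta})^{-1}\|_{(b)}\ll\log(2+|b|)$.
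\end{prop}

\section{Proof of mixing and of the MLLT (Theorems~\ref{thm:main} and~\ref{thm:mllt})}\label{sec:proof}

Set
\[
H=t^{0.99},\qquad k=\lceil\log^2t\rceil,\qquad\eta=k/t,\qquad\Theta_t=\{|\theta|\le\theta_0:\psi(\theta)\le\eta\}.
\]
An excursion is \emph{short} if $|x_0|\le H$, and \emph{long} otherwise. We represent $\tnu$ by Lemma~\ref{lem:lattice}. For $\ell\in\Lambda$, let $\cC^H_t(\ell)$ be the part of $\cC_t(f,g_\ell)$ that comes from trajectories meeting only short excursions during $[0,t]$. We call a quantity \emph{negligible} if it is $O(t^{-n})$ for every $n$.

\subsection{Trajectories with short excursions}

\begin{prop}\label{prop:short}
There are functions $E_t,A_t$ on $\Theta_t$ such that, uniformly in $\ell\in\Lambda$,
\[
\cC^H_t(\ell)=\int_{\Theta_t}e^{-i\theta\cdot\ell}E_t(\theta)A_t(\theta)\frac{d\theta}{(2\pi)^d}+O(t^{-3}).
\]
The function $E_t$ does not depend on $f,g,\gamma$, and $E_t(-\theta)=\overline{E_t(\theta)}$. Uniformly on $\Theta_t$,
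\begin{align}
E_t&=e^{-t\psi}\big(1+O^*(t^{-\gamma/2})\big),\label{eq:E}\\
A_t&=\tnu(f)\tnu(g)+O^*(t^{-1/2}),\label{eq:A1}\\
\Re A_t&=\tnu(f)\tnu(g)-\frac\pi2\sum_v|\theta\cdot v|\big(B_v(f)\tnu(g)+\tnu(f)B_v(g)\big)+O^*(t^{-(1+\gamma)/2}).\label{eq:A2}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: Fourier--Laplace transform.} For $\zeta=(s,\theta)\in\mathbb C\times\R^d$, define
\begin{align*}
F_\zeta(x)&=\frac I{\bar h}\int_0^h\sum_{m\in\Lambda}f(z_u+m)\,e^{i\theta\cdot(m+K)-s(h-u)}\,du,\\
G_\zeta(x)&=\frac I{\bar h}\int_0^h\sum_{m\in\Lambda}g(z_u+m)\,e^{-i\theta\cdot m-su}\,du .
\end{align*}
Then $\E F_0=\tnu(f)$ and $\E G_0=\tnu(g)$. Each sum has $O(1)$ nonzero terms, and these satisfy $m=-q'_u+O(1)$.

To compare two points of $[a]$, parametrise their corresponding flights affinely by $[0,1]$ and apply \eqref{eq:reg}. For real parts of $s$ in $[-1/|a|,1]$ this gives
\begin{equation}\label{eq:F}
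\|F_\zeta\|_a\ll(1+|s|)|a|,\qquad\|F_\zeta-F_{\zeta'}\|_a\ll|a|\min(1,|\zeta-\zeta'||a|),
\end{equation}
the second bound for bounded $\zeta,\zeta'$. The same holds for $G$.

Put $1_H=1_{\{|x_0|\le H\}}$ and
\[
\sw_\zeta=1_He^{-s\hat h+i\theta\cdot K},\qquad\sw_\zeta^{(n)}=\prod_{j<n}\sw_\zeta\circ\sigma^j,\qquad\cL^H_\zeta=\cL(\sw_\zeta\,\cdot).
\]
For $u>0$, let $c(u,\ell)$ be the part of $\cC_u(f,g_\ell)$ from trajectories that meet only short excursions and contain at least $k$ complete ones. Here $H$ and $k$ remain those attached to $t$. Since $(k+2)H<t-1$, we have $c(t,\ell)=\cC_t^H(\ell)$. Decompose according to the number $n$ of complete excursions. For $\Re s>0$ we obtain
\begin{align*}
Z(\zeta)&:=\sum_{\ell\in\Lambda}\int_0^\infty c(u,\ell)e^{-su+i\theta\cdot\ell}du\\
&\phantom{:}=\frac{\bar h}I\sum_{n\ge k}\E\Big[(1_HF_\zeta)\circ\sigma^{-1}\,e^{-s\chi}\,\sw_\zeta^{(n)}\,(1_HG_\zeta e^{s\chi})\circ\sigma^n\Big].
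\end{align*}

\emph{Step 2: reduction to functions of the future.} Define
\begin{align*}
\sff_\zeta&=\E\big[(1_HF_\zeta)\circ\sigma^{-1}e^{-s\chi}\mid x^+\big],\\
\sg_\zeta(x^+)&=\sw^{(k)}_\zeta(x^+)\,(1_HG_\zeta e^{s\chi})\big(\sigma^k(o^-,x^+)\big).
\end{align*}
These are analytic in $s$. In the strip $-2\eta\le\Re s\le1/t$ we have $\|\sff_\zeta\|_{\cB}\ll1+|s|$. We also have $|\sg_\zeta|\ll H$ there, because $\eta kH\to0$.

In the $n$th term of $Z$, replace the coordinates of $\sigma^nx$ of index less than $-k$ by $o^-$. This turns $Z$ into
\[
Z'(\zeta)=\frac{\bar h}I\,\E\big[\sg_\zeta\,(\Id-\cL^H_\zeta)^{-1}\sff_\zeta\big].
\]
On $\Re s=1/t$ we have $|\sw_\zeta^{(n)}|\ll e^{-n\min\tau/t}$. Hence $|Z|\ll t^3$ and $|Z-Z'|\ll(1+|s|)t^3\beta^k$ on this line.

For $|u|\le1$ we have $|c(t-u,\ell)-c(t,\ell)|\ll|u|^\gamma$. Indeed, the points that collide between these two times have measure $O(|u|)$. For the others, the excursions met are the same and $g$ changes by $O(|u|^\gamma)$.

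Let $\phi$ be a smooth probability density supported in $[-1,1]$, with Laplace transform $\hat\phi$, and let $\delta=t^{-3/\gamma}$. Convolve $c(\cdot,\ell)$ with $\delta^{-1}\phi(\cdot/\delta)$ and invert the transforms. This gives
\begin{equation}\label{eq:inv}
\cC_t^H(\ell)=\frac I{(2\pi)^d}\int_{\R^d/\Lambda^*}e^{-i\theta\cdot\ell}\,\frac1{2\pi i}\int_{1/t-i\delta^{-2}}^{1/t+i\delta^{-2}}e^{st}\hat\phi(\delta s)Z'(s,\theta)\,ds\,d\theta+O(t^{-3}).
\end{equation}
The omitted frequencies are negligible by the rapid decay of $\hat\phi$, and so is the contribution of $Z-Z'$.

\emph{Step 3: the pole.} Let $-2\eta\le\Re s\le1/t$, $b=\Im s$ and $|b|\le\delta^{-2}$. As in \eqref{eq:op},
\[
\|\cL_\zeta^H-\cL_{ib,\theta}\|_{(b)}\ll\big[1_He^{-\hat h\Re s}-1\big]\ll\eta+\bP(|x_0|>H)=o(1/\log t).
\]
By Proposition~\ref{prop:res}, the resolvent $(\Id-\cL_\zeta^H)^{-1}$ therefore exists outside the box $\{|b|\le\theta_0,\ |\theta|\le\theta_0\}$. Its norm on $\cB$ is polynomial in $t$.

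Inside the box, $\cL^H_\zeta$ is close to $\cL$. It has a simple leading eigenvalue $\lambda^H(\zeta)$ with projector $\Pi^H_\zeta$. Its resolvent is $(1-\lambda^H)^{-1}\Pi_\zeta^H$ plus a bounded term that is analytic in $s$. By \eqref{eq:op} and \eqref{eq:tail},
\[
\|\partial_s\cL^H_\zeta+\cL(\hat h\,\cdot)\|\ll|\zeta|^{1/2}+H^{-1/2},\qquad\|\cL^H_{0,\theta}-\cL_{0,\theta}\|=O^*(H^{-2}).
\]
It follows that $\partial_s\lambda^H=-\bar h+O(|\zeta|^{1/2}+H^{-1/2})$. With Proposition~\ref{prop:eig}, we obtain
\begin{equation}\label{eq:lamH}
\Big|\frac{1-\lambda^H(\zeta)}{\bar h}-s-\psi(\theta)\Big|\ll|s|\big(|\zeta|^{1/2}+H^{-1/2}\big)+|\theta|^{2+\gamma}+O^*(H^{-2}).
\end{equation}
For $\theta_0$ small and $t$ large, the left side is at most $\frac1{100}(|s|+\psi+1/t)$. Decreasing $\theta_0$ changes $P$ and $P_v$ only negligibly.

We have $|s|+\psi+1/t\le7|s+\psi|$ in two situations:
\begin{itemize}
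\item when $\psi(\theta)>\eta$ and $\Re s\ge-\eta/2$;
\item when $\theta\in\Theta_t$ and $s$ lies on the boundary of $[-2\eta,1/t]+i[-\theta_0,\theta_0]$.
\end{itemize}
In both, $|1-\lambda^H|\gg1/t$. In the second, Rouch\'e's theorem shows that $1-\lambda^H(\cdot,\theta)$ has exactly one zero $s_\theta$ in the rectangle, and $|s_\theta|\ll\eta$. On $\Theta_t$ we have $|\theta|=O^*(t^{-1/2})$ by \eqref{eq:psilow}. So \eqref{eq:lamH} gives $s_\theta=-\psi(\theta)+O^*(t^{-1-\gamma/2})$.

Move the contour in \eqref{eq:inv} to $\Re s=-2\eta$ if $\theta\in\Theta_t$, and to $\Re s=-\eta/2$ otherwise. The new vertical segments contribute $O(t^Ce^{-k/2})$, which is negligible. The horizontal ones are negligible because of $\hat\phi$. Since $\hat\phi(\delta s_\theta)=1+O(\delta)$, the residue gives the stated formula with
\[
E_t(\theta)=\frac{\bar h\,e^{ts_\theta}}{-\partial_s\lambda^H(\zeta)},\qquad A_t(\theta)=\E\big[\sg_\zeta\,\Pi^H_\zeta\sff_\zeta\big],\qquad\zeta=(s_\theta,\theta).
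\]
The preceding estimates prove \eqref{eq:E}, and complex conjugation gives the symmetry of $E_t$. The leading eigenvalue does not change when $\beta$ is increased, so $E_t$ does not depend on $\gamma$.

\emph{Step 4: the amplitude.} Define $\sff^\circ_\theta,\sg^\circ_\theta$ like $\sff_\zeta,\sg_\zeta$, but with $s=0$ and without the indicators $1_H$. We measure $\sff$ in $\cB$, $\sg$ in $L^1$, and projectors in operator norm. Let $\theta\in\Theta_t$ and $\zeta=(s_\theta,\theta)$. Then \eqref{eq:F}, \eqref{eq:tail}, \eqref{eq:op} and quasi-independence give
\begin{gather*}
\|\sff_\zeta-\sff_\theta^\circ\|+\|\sg_\zeta-\sg_\theta^\circ\|+\|\Pi^H_\zeta-\Pi_\theta\|=O^*(1/H),\\
\|\sff^\circ_\theta-\sff_0^\circ\|+\|\sg^\circ_\theta-\sg_0^\circ\|=O^*(t^{-1/2}).
\end{gather*}
For instance,
\[
|\sg_\zeta-\sg^\circ_\theta|\ll|x_k|\sum_{j\le k}\big(1_{\{|x_j|>H\}}+\min(1,\eta|x_j|)\big).
\]
Hence, by \eqref{eq:Pi},
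\begin{equation}\label{eq:A3}
A_t=\E[\sff^\circ_\theta]\,\E[\sg_\theta^\circ]+i\theta\cdot\E[\sg_0^\circ\,\Pi'\sff_0^\circ]+O^*(t^{-(1+\gamma)/2}).
\end{equation}
This proves \eqref{eq:A1}. The second term of \eqref{eq:A3} is purely imaginary. The imaginary parts of $\E\sff_\theta^\circ$ and $\E\sg_\theta^\circ$ are $O^*(t^{-1/2})$. So \eqref{eq:A2} will follow from
\begin{equation}\label{eq:ReG}
\Re\,\E\sg^\circ_\theta=\tnu(g)-\frac\pi2\sum_vB_v(g)|\theta\cdot v|+O^*(|\theta|^{1+\gamma})+O(\beta^k)
\end{equation}
and its analogue for $\sff^\circ_\theta$.

\emph{Step 5: the corridor term.} Up to $O(\beta^k)$,
\[
\Re\,\E\sg_\theta^\circ=\frac I{\bar h}\,\E\int_0^h\sum_mg(z_u+m)\cos\Big(\theta\cdot\Big(\sum_{i=1}^kK(x_{-i})-m\Big)\Big)du .
\]
Suppose that $u$ lies in the $j$th flight. Then the phase is $y_1+y_2$, where $y_1=\tau^-\,\theta\cdot\omega$ and
\[
|y_1|\le|\theta|\tau_j,\qquad|y_2|\ll|\theta|Y_j,\qquad Y_j=1+\sum_{i<R,\ i\ne j}\tau_i+\sum_{i=1}^k|x_{-i}| .
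\]
We use the elementary inequality
\begin{equation}\label{eq:cos}
|\cos(y_1+y_2)-\cos y_1|\ll|y_1|^\gamma|y_2|+|y_2|^{1+\gamma}.
\end{equation}
By Lemma~\ref{lem:cons}(a) and quasi-independence, dropping $y_2$ costs at most a constant times
\[
|\theta|^{1+\gamma}\,\E\sum_{j<R}\big(\tau_j^{1+\gamma}Y_j+\tau_jY_j^{1+\gamma}\big)\ll k^2|\theta|^{1+\gamma}.
\]
What remains is $\int g\cos(\tau^-\theta\cdot\omega)\,d\tnu$. Outside the sets $\cM_v$ the cosine is $1+O(|\theta|^2)$. On $\cM_v$, \eqref{eq:cos} allows us to replace $\omega$ by $v$ at a cost $O(|\theta|^{1+\gamma})$. With $y=\theta\cdot v$, Lemma~\ref{lem:free} gives
\begin{align*}
\int_{\cM_v}g\,(1-\cos y\tau^-)\,d\tnu&=\int_0^\infty y\sin(yu)\int_{\cM_v\cap\{\tau^->u\}}g\,d\tnu\,du\\
&=\frac\pi2B_v(g)|y|+O(|y|^{1+\gamma}).
\end{align*}
This proves \eqref{eq:ReG}. For $\E\sff_\theta^\circ=\E F_{0,\theta}$ the phase is $\theta\cdot(m+K)$, and the same argument applies with $\tau^+$ in place of $\tau^-$.
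\end{proof}

\subsection{Control of long excursions}

\begin{lemma}\label{lem:long}
Consider the trajectories that meet a long excursion during $[0,t]$ but are not contained in it. They contribute $O(t^{-d/2-0.9})$ to $\cC_t(f,g_\ell)$, uniformly in $\ell\in\Lambda$.
\end{lemma}
\begin{proof}
We first prove a crude bound. The probability of meeting a long excursion is at most
\[
\bar h^{-1}\E\big[(t+h)1_{\{|x_0|>H\}}\big]=O^*(t^{-0.98}).
\]
Proposition~\ref{prop:short} and \eqref{eq:psilow} give $\cC_t^H(\ell)\ll t^{-d/2}$. So $\cC_t(f,g_\ell)\ll t^{-d/2+0.03}$ uniformly in $\ell\in\Lambda$. By invariance of $\tnu$, the same holds at time $-t$.

Apply this to $f=g\ge0$ equal to $1$ over a large ball, and use Lemma~\ref{lem:lattice} with $0\le u\le\min\tau$. For every fixed $C$ we get
\begin{equation}\label{eq:anti}
\sup_{\xi\in\R^d}\bP(|q'_y-\xi|\le C)\ll(1+|y|)^{-d/2+0.03}\qquad(y\in\R).
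\end{equation}

By stationarity, we may place the long excursion at the times $[0,h]$ and integrate over the position of the window $[u,u+t]$. The displacement over the window must be $\ell+O(1)$. There are two cases.

Suppose first that $y=u+t-h\in(0,t]$. The displacement is $q'_y(\sigma x)-q'_{y-t}(\sigma x)$. By \eqref{eq:shadow}, the first term is determined up to $O(1)$ by $(x_j)_{j\ge1}$. The second is determined up to $O(1)$ by $(x_j)_{j\le0}$. By quasi-independence and \eqref{eq:anti}, the probability for given $y$ is $\ll\bP(|x_0|>H)(1+y)^{-d/2+0.03}$.

Suppose next that $y=-u\in(0,t]$. The displacement is $q'_{t-y}(x)-q'_{-y}(x)$. Conditioning on $x^+$ gives the same bound.

Integration in $y$ yields $O^*(t^{-1.98}\,t^{1-d/2+0.03})$, as required.
\end{proof}

\subsection{Concluding the proofs}

It remains to consider trajectories contained in a single excursion. Those with no collision give $\cC_t^{\free}$. Excursions with $R>k$ have negligible weight, by H\"older's inequality and (Y1). All the others satisfy $1\le N_t\le k$. Thus, uniformly in $\ell\in\Lambda$,
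\begin{equation}\label{eq:dec}
\cC_t(f,g_\ell)=\cC_t^{\free}(f,g_\ell)+\cC_t^H(\ell)+O\Big(t^{-d/2-0.9}+\nu\big(1\le N_t\le k,\ |S_t-\ell|\le C\big)\Big).
\end{equation}
For $\ell\in\Z^d$, define
\[
p(t,\ell)=\int_{\Theta_t}e^{-i\theta\cdot\ell}E_t(\theta)\frac{d\theta}{(2\pi)^d},\qquad p(t)=p(t,0).
\]
This function is real. The set $\Theta_t$ has volume $O^*(t^{-d/2})$, and $e^{-t\psi}$ is negligible on the rest of $\{|\theta|\le\theta_0\}$. So \eqref{eq:E} gives the stated approximations of $p(t,\ell)$ and $p(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:mllt}]
For $\ell\in\Lambda$, combine \eqref{eq:dec}, Proposition~\ref{prop:short}, \eqref{eq:A1} and Lemma~\ref{lem:cons}(b). For the finitely many other cosets of $\Lambda$, replace $g$ by a fixed translate. A bounded change of $\ell$ changes $p(t,\ell)$ by $O^*(t^{-(d+1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
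Take $\ell=0$. The error in \eqref{eq:dec} is $O^*(t^{-(d+1+\gamma)/2})$, by Lemma~\ref{lem:cons}(b) if $d=1$ and by Lemma~\ref{lem:cons}(c) if $d=2$. By \eqref{eq:E} and \eqref{eq:A1},
\[
\cC_t^H(0)=p(t)\tnu(f)\tnu(g)+\int_{\Theta_t}e^{-t\psi}\big(A_t-\tnu(f)\tnu(g)\big)\frac{d\theta}{(2\pi)^d}+O^*(t^{-(d+1+\gamma)/2}).
\]
Take real parts and apply \eqref{eq:A2}.
\end{proof}

\section{Proofs of the estimates on long flights (Lemmas~\ref{lem:free}--\ref{lem:cons})}\label{sec:flights}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $q$ lie in a corridor of direction $v$, at distances $y$ and $\mathfrak d_v(q)-y$ from its sides. Each side is tangent to a periodic row of obstacles. So a ray that leaves the corridor at a small angle collides within a bounded time. If the ray makes a small angle $\alpha$ with $v$ and heads for the first side, then $\tau^+=y/\sin\alpha+O(1)$. The analogous formula holds for the other side.

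Up to a set of length $O(N^{-2})$, the directions near $v$ with $\tau^+>N$ therefore form an interval of length $\mathfrak d_v(q)/N$ containing $v$. On this interval $f(q,\omega)=f(q,v)+O(N^{-\gamma})$.

Now let $q$ lie in no corridor of direction $v$. It contributes only if it is within $O(1/N)$ of a line of direction $v$ that is tangent to an obstacle. Modulo $\Z^2$ there are finitely many such lines. By (B1), these points contribute $O(N^{-2})$.

Integration in $q$ gives the first formula. The proofs for $\tau^-$ and for $\nu$ are identical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
By time reversal we may assume $j\ge1$. By (B1) we may assume that $m$ is large. Put $U_m=\{\tau>m\}\subset M$.

Let $\omega^-$ and $\omega^+$ be the angles of the incoming and outgoing velocities, and let $\mathcal K$ be the curvature. Up to orientation, $d\omega^\pm=\mathcal K\,dr\pm d\varphi$. This has three consequences:
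\begin{itemize}
\item $d\mu\asymp\cos\varphi\,d\omega^-d\omega^+$;
\item the level curves of $\omega^-$ are unstable curves of slope $\mathcal K$;
\item on every unstable curve, $\omega^+$ is monotone and $|d\omega^+|$ is comparable to arc length.
\end{itemize}

\emph{The case $j=1$.} On $TU_N\cap U_m$, the direction $\omega^-$ is within $O(1/N)$ of $\cV$, and $\omega^+$ is within $O(1/m)$ of $\cV$. They differ by $O(N^{-1/2})$, so they are close to the same $v$. Hence $\cos\varphi\ll1/m$, and the measure of this set is $\ll N^{-1}m^{-2}$. It is also $\ll N^{-2}$. The geometric mean of these bounds with weights $\frac34,\frac14$ is $N^{-5/4}m^{-3/2}$.

\emph{The case $j\ge2$.} By (B1) and the third consequence above, $|W\cap U_m|\ll1/m$ for every unstable curve $W$. We claim that
\begin{equation}\label{eq:pre}
|W\cap T^{-1}U_m|\ll m^{-3/2}\log m .
\end{equation}
The part of $W$ in $U_{m^2}$ has length $O(m^{-2})$. Consider a piece from (B2) on which $\tau\asymp n\ll m^2$. Its image meets $U_m$ in a set of length $O(1/m)$. At the preimages of that set, the expansion is $\gg nm^{1/2}$ by (B1) and (B2). So the piece contributes $O(m^{-3/2}/n)$. Each dyadic range of $n$ contains $O(n)$ pieces, and \eqref{eq:pre} follows.

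By (B1), $TU_N$ is contained in the set where $\omega^-$ is within $O(1/N)$ of $\cV$ and the homogeneity index satisfies $n\gg N^{1/4}$. Let $\mathcal G$ be the restriction of $\mu$ to this set. Disintegrate it along the level curves of $\omega^-$, cut by the homogeneity strips. This is a standard family. In the $n$th strip the curves have length $\asymp n^{-3}$, and their mass per unit of $\omega^-$ is $\asymp n^{-5}$. Hence
\[
\mathcal Z(\mathcal G)\ll N^{-1}\sum_{n\gg N^{1/4}}n^{-2}\ll N^{-5/4}.
\]
By (B3) and \eqref{eq:pre},
\[
\mu(U_N\cap T^{-j}U_m)\le(T_*^{j-2}\mathcal G)(T^{-1}U_m)\ll\mathcal Z(\mathcal G)\,m^{-3/2}\log m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
(a) Choose $\rho>1$ with $\rho(\frac32+\gamma)<2$. Split into dyadic ranges, with $N$ the size of the longer flight and $m$ that of the shorter. Lemma~\ref{lem:two} gives, uniformly in $j\ne0$,
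\begin{align*}
\int(\tau^{1+\gamma}\,\tau\circ T^j)^\rho d\mu&\ll1+\sum_{2\le m\le N}N^{\rho(1+\gamma)}m^\rho\min\big(N^{-2},N^{-5/4}m^{-3/2}\log m\big)\\
&\ll1+\sum_NN^{\rho(3/2+\gamma)-2}\log N<\infty .
\end{align*}
Since $\pi_*\bP\le\E[R]\mu$, the functions $\tau_j^{1+\gamma}$ and $\tau_i^{1+\gamma}\tau_j$, $i\ne j$, are bounded in $L^\rho(\bP)$. H\"older's inequality and the exponential tail of $R$ complete the proof.

(b) Put $N=t/(k+2)$. If $N_t\le k$, then some flight occupies more than $N$ of the time window. Let $x\in M$ be the start of this flight. Write the window as $[u,u+t]$, with time measured from $x$, and put $m(x)=\max_{0<|j|\le k}\tau(T^jx)$.

If the window contains a collision, then $-u$ or $u+t-\tau(x)$ lies in $[0,\min(km,t)]$. By stationarity and Lemma~\ref{lem:two},
\begin{align*}
\nu(1\le N_t\le k)&\ll k\int_{U_N}\min(m,N)\,d\mu\\
&\ll k\int_0^N\min\big(N^{-2},\,kN^{-5/4}y^{-3/2}\log N\big)\,dy=O^*(t^{-3/2}).
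\end{align*}

(c) The other flights must now cancel the displacement along the long one, so $km\ge N-C$. The measure is therefore $\ll t\,\mu(\tau>N,\ m\ge(N-C)/k)=O^*(t^{-7/4})$.
\end{proof}

\section{Proof of the eigenvalue expansion (Proposition~\ref{prop:eig})}\label{sec:eig}

Write $\simeq$ for equality up to a fixed real quadratic form in $\theta$ and an error $O(|\theta|^{2+\gamma})$. Put $\mathcal E(y)=e^{iy}-1-iy$. The function $K$ differs from $\sum_{j<R}V_j'$ by a bounded coboundary, so $\E K=0$ by time reversal.

Let $u_\theta$ be the leading eigenfunction, normalised by $\E u_\theta=1$. By \eqref{eq:Pi}, $u_\theta=1+i\theta\cdot u'+O(|\theta|^{1+\gamma})$ in $\cB$, with $u'$ real. Therefore
\[
\lambda(\theta)-1=\E\,\mathcal E(\theta\cdot K)+\E\big[(e^{i\theta\cdot K}-1)(u_\theta-1)\big]\simeq\E\,\mathcal E(\theta\cdot K).
\]
The identity $\mathcal E(y+y')-\mathcal E(y)-\mathcal E(y')=(e^{iy}-1)(e^{iy'}-1)$, for real $y,y'$, gives by induction
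\begin{equation}\label{eq:add}
\Big|\mathcal E\Big(\sum_{j=1}^ny_j\Big)-\sum_j\mathcal E(y_j)+\sum_{i<j}y_iy_j\Big|\ll n\sum_{i\ne j}|y_i|^{1+\gamma}|y_j| .
\end{equation}
Apply this to $\theta\cdot K=\sum_{j<R}\theta\cdot V_j+O(|\theta|)$, treating the last term as one more summand. By Lemma~\ref{lem:cons}(a) and (Y1),
\[
\E\,\mathcal E(\theta\cdot K)\simeq\E[R]\int\mathcal E(\theta\cdot V)\,d\mu .
\]
Apply \eqref{eq:add} again to $V=\tau v+O(1)$ on $\cM_v$. Time reversal exchanges $\cM_v$ and $\cM_{-v}$, so the imaginary parts cancel and
\[
1-\lambda(\theta)\simeq\E[R]\sum_v\int_{\cM_v}\big(1-\cos(\tau\,\theta\cdot v)\big)\,d\mu .
\]
With $y=\theta\cdot v\neq0$, the suspension formula and Lemma~\ref{lem:free} give
\begin{align*}
\frac1{\mu(\tau)}\int_{\cM_v}(1-\cos y\tau)\,d\mu&=\int_{\cM_v}y\sin(y\tau^+)\,d\nu\\
&=y^2\int_0^\infty\cos(yu)\,\nu(\cM_v\cap\{\tau^+>u\})\,du\\
&=y^2\big(c_v\log(1/|y|)+\text{const}+O(|y|^\gamma)\big).
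\end{align*}
Here we used $\int_1^\infty u^{-1}\cos(yu)\,du=\log(1/|y|)+\text{const}+O(y^2)$, the integrals being improper. This proves the expansion and defines $\Gamma$. The expansion determines $\Gamma$, which is thus independent of $\gamma$.

Let $0\ne\theta\in\ker\Sigma$. Then $\theta\cdot v=0$ for all $v\in\cV$, so $\theta\cdot V$ is bounded and $|\theta\cdot K|\ll R$. The usual second-order formula for $\lambda$ gives
\[
\bar h\langle\Gamma\theta,\theta\rangle=\E\big[(\theta\cdot K+u-u\circ\sigma)^2\big],\qquad u=\sum_{n\ge1}\cL^n(\theta\cdot K)\in\cB .
\]
If this vanished, then $\theta\cdot K=u\circ\sigma-u$ everywhere, by continuity. At the constant sequences this gives $\theta\cdot K(a)=0$ for all $a$, contrary to Lemma~\ref{lem:lattice}. So $\Gamma$ is positive definite on $\ker\Sigma$. Finally,
\[
\psi(\theta)\ge\langle\Sigma\theta,\theta\rangle\log(1/|\theta|)+\tfrac12\langle\Gamma\theta,\theta\rangle,
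\]
which implies \eqref{eq:psilow} for small $\theta$.\qed

\section{Proof of the resolvent bound (Proposition~\ref{prop:res})}\label{sec:res}

For $x,y\in X$, define the temporal distance
\[
D(x,y)=\sum_{j\in\Z}\Big(h(\sigma^jx)+h(\sigma^jy)-h(\sigma^j(x^-,y^+))-h(\sigma^j(y^-,x^+))\Big).
\]
The series converges exponentially. Its sum is unchanged if $h$ is replaced by $\hat h$, and then only the terms with $j<0$ remain. Let $\mathbb Q$ be the law under which $x^-,y^-,x^+,y^+$ are independent, with marginals $\bP^-$ and $\bP^+$.

\begin{lemma}\label{lem:cramer}
The law of $D$ under $\mathbb Q$ is absolutely continuous. Consequently, for every $b_0>0$,
\[
\inf_{|b|\ge b_0}\|1-e^{ibD}\|_{L^2(\mathbb Q)}>0 .
\]
\end{lemma}
\begin{proof}
Sum (B5) over the forward iterates of a stable arc, and over the backward iterates of an unstable arc. This shows that $D(x,y)=\pm\oint\sin\varphi\,dr$ around the quadrilateral bounded by $W^u(x^-)$, $W^u(y^-)$, $W^s(x^+)$ and $W^s(y^+)$. By Stokes' theorem, $|D|$ is a fixed positive multiple of the $\mu$-measure of this quadrilateral. This identity is classical; see \cite[\S6.11]{CM}.

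Each family in (Y2) is linearly ordered. Let $[x^-,y^-]$ be the set of pasts whose curve lies between $W^u(x^-)$ and $W^u(y^-)$, these two included. Define $[x^+,y^+]$ likewise. The closed quadrilateral contains $\pi([x^-,y^-]\times[x^+,y^+])$. So (Y1) and \eqref{eq:Q} give
\[
|D(x,y)|\gg\bP^-[x^-,y^-]\;\bP^+[x^+,y^+].
\]
For any probability on a line, the closed interval between two independent samples has positive mass almost surely. Hence $\bP^-[x^-,y^-]>0$ almost surely.

Fix such a pair $x^-,y^-$, and fix $x^+$. The definition of $D$ gives
\[
D\big(x,(y^-,y^+)\big)-D\big(x,(y^-,\tilde y^+)\big)=D\big((x^-,\tilde y^+),(y^-,y^+)\big).
\]
So if $y^+$ and $\tilde y^+$ both put $D$ in a given interval of length $\varepsilon$, then $\bP^+[\tilde y^+,y^+]\ll\varepsilon/\bP^-[x^-,y^-]$. The set of all such $y^+$ satisfies the same bound. Thus the conditional law of $D$ has a bounded density.

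The second claim follows from the Riemann--Lebesgue lemma, continuity in $b$, and the fact that $D$ is not lattice valued.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
\emph{Frequencies $|b|\ge b_0$, for any fixed $b_0>0$.} Let $\|u\|_{(b)}\le1$. Define
\[
\Xi=(u\circ\sigma^{-n})\prod_{j=1}^n\big(e^{-ib\hat h+i\theta\cdot K}\big)\circ\sigma^{-j},\qquad u_n=\E[\Xi\mid x^+]=\cL^n_{ib,\theta}u,
\]
and put $\varepsilon=1-\E|u_n|^2$. Since $|\Xi|\le1$, both $\E|\Xi-u_n|^2$ and $\E(1-|\Xi|^2)$ are at most $\varepsilon$.

By \eqref{eq:Q}, each of the products $\Xi(x)\Xi(y)$ and $\Xi(x^-,y^+)\Xi(y^-,x^+)$ is therefore within $O(\sqrt\varepsilon)$ of $u_n(x^+)u_n(y^+)$ in $L^2(\mathbb Q)$. On the other hand, the factors involving $K$ depend only on the past. The Lipschitz bounds for $u$ and $\hat h$ thus give
\[
\Xi(x^-,y^+)\,\Xi(y^-,x^+)=e^{ibD(x,y)}\,\Xi(x)\Xi(y)+O\big((1+|b|)\beta^n\big).
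\]
Combining these facts, we get
\[
\|1-e^{ibD}\|_{L^2(\mathbb Q)}\ll\sqrt\varepsilon+(1+|b|)\beta^n .
\]
Take $n=\lceil C\log(2+|b|)\rceil$ with $C$ large. By Lemma~\ref{lem:cramer}, $\E|u_n|\le1-2c$, where $c\in(0,\frac14)$ does not depend on $b,\theta,u$.

By \eqref{eq:LY}, $|u_n|$ has norm $O(1+|b|)$ in $\cB$. After increasing $C$, the spectral gap of $\cL$ gives
\[
\|\cL_{ib,\theta}^{2n}u\|_\infty\le\big\|\cL^n|u_n|\big\|_\infty\le1-c .
\]
Together with \eqref{eq:LY}, this yields $\|\cL_{ib,\theta}^{2n}\|_{(b)}\le1-c$. All powers of $\cL_{ib,\theta}$ have norm at most $\frac32$, again by \eqref{eq:LY}. Summing the Neumann series gives the bound $O(n)$.

\emph{Frequencies near $b=0$.} The operator $\cL_{0,\theta}$ has essential spectral radius less than $1$ \cite{AD}. Suppose that $\cL_{0,\theta}u=u$ with $u\ne0$. Then $|u|\le\cL|u|$, so $|u|$ is constant. Equality in the triangle inequality gives $e^{i\theta\cdot K(a)}u(ax^+)=u(x^+)$ for all $a$ and $x^+$. Taking $x^+=(a,a,\dots)$, we find $\theta\in\Lambda^*$.

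So $\Id-\cL_{0,\theta}$ is invertible for $\theta\notin\Lambda^*$. Continuity and compactness extend this, with a uniform bound, to $|b|\le b_0$ and $\theta$ outside a fixed neighbourhood of $\Lambda^*$, provided $b_0$ is small.
\end{proof}

\appendix
\section{Asymptotics of $P$ and $P_v$ (Corollary~\ref{cor:exp})}\label{sec:app}

Substitute $\theta=\xi_1/\sqrt{tL}+\xi_0/\sqrt t$, with $\xi_1$ in the range of $\Sigma$ and $\xi_0$ in its kernel. The Jacobian is $t^{-d/2}L^{-d_0/2}$. Since $\log(tL)=L$, we have exactly
\begin{align*}
t\psi(\theta)={}&\tfrac12\langle\Sigma\xi_1,\xi_1\rangle+\tfrac12\langle\Gamma\xi_0,\xi_0\rangle+L^{-1/2}\langle\Gamma\xi_1,\xi_0\rangle\\
&+L^{-1}\Big(\tfrac12\langle\Gamma\xi_1,\xi_1\rangle-\sum_vc_v(\xi_1\cdot v)^2\log|\xi_1\cdot v|\Big).
\end{align*}
By \eqref{eq:psilow}, the region $|\theta|\ge t^{-1/3}$ is negligible, and $t\psi\gg|\xi|^2$ on its complement. We may therefore restrict to $|\xi|\le L^{1/10}$, with a relative error smaller than any power of $1/L$.

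On this set the last two terms tend to $0$ uniformly. Expand their exponential and integrate against the Gaussian factor. The odd powers of $L^{-1/2}$ vanish by the symmetry $\xi_0\mapsto-\xi_0$. We obtain
\[
P(t)=\frac{1+\alpha_1L^{-1}+\dots+\alpha_nL^{-n}+O(L^{-n-1})}{(2\pi t)^{d/2}L^{d_0/2}\sqrt\Delta}.
\]
Under the Gaussian factor, $\xi_1\cdot v$ is centred normal with variance $\langle\Sigma^{-1}v',v'\rangle$. The same substitution therefore gives
\[
P_v(t)=\frac{P(t)}{\sqrt{tL}}\Big(\sqrt{\tfrac\pi2\langle\Sigma^{-1}v',v'\rangle}+o(1)\Big).
\]
Both parts of Corollary~\ref{cor:exp} now follow from Theorem~\ref{thm:main}.\qed

\end{document}
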